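\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\alf}{\mathscr{A}}
\newcommand{\FS}{\alf^\infty}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ms}{\mathcal{M}_\sigma}
\newcommand{\dbar}{{\bar d}}
\newcommand{\dbarm}{\bar d_{\mathcal M}}
\newcommand{\Hdbar}{{\bar d}^H}
\newcommand{\Hdbarm}{\bar d^H_{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}

\title[A direct proof of $\dbar$-shadowing]{A direct proof of $\dbar$-shadowing
for minimal and proximal shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Can, Konieczny, Kupsa, and Kwietniak [\emph{Ergodic Theory and Dynamical
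Systems} \textbf{45} (2025), 396--426] constructed a minimal, topologically
mixing shift space with positive entropy and the $\dbar$-shadowing property.
We give a short, self-contained proof of their theorem for the same shift space.
We write down its points explicitly, as freely chosen blocks separated by sparse
fixed words. Mixing and positive entropy can be read off from this formula, and
a greedy choice of the blocks gives $\dbar$-shadowing. No approximation by sofic
shifts is needed. The proof works for exactly those parameters for which the
entropy is positive, and it also yields a proximal example. In addition, we derive
$\dbar$-stability and the equality of two Hausdorff distances for shift spaces
with $\dbar$-shadowing from one inequality.
\end{abstract}
\maketitle

Let $\alf$ be a finite alphabet and let $\sigma$ be the shift map on the space
$\FS$ of one-sided sequences over $\alf$. The pseudometric $\dbar$ assigns to two
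sequences the upper density of the set of coordinates where they disagree. A shift
space $X\subseteq\FS$ has the \emph{$\dbar$-shadowing property} if every
concatenation of long words of $X$ is $\dbar$-close to a point of $X$.
Konieczny, Kupsa, and Kwietniak introduced this notion in \cite{KKK}. They showed
that it follows from the usual variants of specification, and that for surjective
shift spaces it implies entropy density of ergodic measures.

A nontrivial shift space with specification is neither minimal nor proximal.
Can, Konieczny, Kupsa, and Kwietniak \cite{CKKK} showed that $\dbar$-shadowing is
compatible with each of these properties. Their main example
\cite[Thm.~28]{CKKK} (we use the numbering of the arXiv version) is a shift space
$X$ built from nested finite codes, depending on a sequence of integers $t(n)$.
For a suitable sequence, $X$ is minimal and mixing, has positive entropy and the
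$\dbar$-shadowing property, and its ergodic measures are entropy dense and
uncountable in number. Can and Trilles \cite{CT} later deduced that $X$ has the
vague specification property (see also \cite{BJK}). We are not aware of a second
proof of the theorem itself.

The proof in \cite{CKKK} presents $X$ as an intersection of mixing sofic shifts
and bounds the Hausdorff $\dbar$-distances between consecutive ones. It then
invokes two results of \cite{KKK} to pass to the limit. Mixing requires a separate
induction with three cases, and positive entropy is obtained by approximating
measures. Along the way, four growth conditions are imposed on $t(n)$.

In this paper we reprove that theorem (Theorem~\ref{thm:main}) working with a
single level $n$ of the construction. The higher levels enter only through a fixed
sequence of words $f_1,f_2,\ldots$, most of them empty, such that
\[
b_1f_1b_2f_2b_3f_3\ldots\in X
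\quad\text{for all blocks $b_1,b_2,\ldots$ of level $n$}.
\]
Blocks come in different lengths, so by choosing them we control where the later
blocks start. This gives mixing. It also gives $\dbar$-shadowing: we copy the
sequence to be traced, and whenever we are thrown out of step, we spend a bounded
number of blocks to get back in step. The four growth conditions are replaced by
the convergence of one series, which is also necessary. The proof consists of
Sections~\ref{sec:density} and~\ref{sec:examples}. It relies on no result of
\cite{CKKK} or \cite{KKK}, only on textbook facts.

The construction is that of \cite{CKKK}, where its idea is credited to Piotr
Oprocha. Nested codes of this kind go back to Hahn and Katznelson \cite{HK} and
Grillenberger \cite{Gr}. Adjusting the lengths of blocks, both to realign two
sequences and to realise a prescribed gap, is already used in
\cite[Props.~26 and~27]{CKKK} to pass from one level to the next. Our formula for
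points of $X$ is a variable-length version of the familiar description of Toeplitz
sequences by periodic patterns with holes \cite{JK,Wil}. What we add is the
observation that this formula lets one trace directly in $X$.

The same argument yields a hereditary proximal example
(Theorem~\ref{thm:proximal}). It has the properties listed in
\cite[Prop.~22]{CKKK}, although it is a different shift space. An earlier proximal
example with the average shadowing property appears in \cite{KLO}.
Section~\ref{sec:comparing}, which is not needed for Theorem~\ref{thm:main},
gives short proofs of two further results of \cite{CKKK}: the implication from
$\dbar$-shadowing to Austin's stability property \cite{Austin}, and the comparison
of the Hausdorff distances between shift spaces and between their simplices of
invariant measures.

\section{Definitions}\label{sec:definitions}

\subsection{Shift spaces and languages}
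Coordinates are indexed by $\N_0=\{0,1,\ldots\}$. A \emph{shift space} is a
nonempty closed set $X\subseteq\FS$ with $\sigma(X)\subseteq X$. We write
$\lang(X)$ for the set of words appearing in points of $X$, and $\lang_m(X)$ for
those of length $m$. The length of a word $w$ is $|w|$, and $[w]$ is the set of
sequences beginning with $w$. The \emph{entropy} of $X$ is
$h(X)=\lim_m\frac1m\log|\lang_m(X)|$.

We call $X$ \emph{minimal} if each word of $\lang(X)$ appears in each point of $X$,
and \emph{proximal} if any two of its points agree on arbitrarily long intervals.
It is \emph{mixing} if for all $u,v\in\lang(X)$ there are words $w$ of every
sufficiently large length with $uwv\in\lang(X)$. A binary shift space is
\emph{hereditary} if it is closed under changing $1$'s into $0$'s.

\subsection{Invariant measures}
Let $\Ms(X)$ be the set of invariant Borel probability measures on $X$, with the
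weak$^*$ topology. A point $y$ is \emph{generic} for $\nu$ if its empirical
measures $\frac1m\sum_{j<m}\delta_{\sigma^jy}$ converge to $\nu$. We write $h(\mu)$
for the entropy of a measure $\mu$. Ergodic measures are \emph{entropy dense} for
$X$ if each $\mu\in\Ms(X)$ is a limit of ergodic measures $\mu_k\in\Ms(X)$ with
$h(\mu_k)\to h(\mu)$.

\subsection{The distances $\dbar$ and $\dbarm$}
For $x,y\in\FS$ and $\mu,\nu\in\Ms(\FS)$ put
\[
\dbar(x,y)=\limsup_{m\to\infty}\frac1m|\{0\le j<m:x_j\ne y_j\}|,
\qquad
\dbarm(\mu,\nu)=\inf_\xi\xi(D).
\]
Here $D=\{(x,y):x_0\neq y_0\}$, and $\xi$ ranges over the \emph{joinings} of $\mu$
and $\nu$, that is, the $\sigma\times\sigma$-invariant measures with these
marginals. The associated Hausdorff distances between sets are denoted by $\Hdbar$
and $\Hdbarm$. We use two standard estimates (see \cite[\S I.9]{Shields}; the
second comes from Fano's inequality). If $\dbarm(\mu,\nu)\le\delta\le1/2$, then
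\begin{equation}\label{eq:cont}
|\mu[w]-\nu[w]|\le|w|\delta,\qquad
|h(\mu)-h(\nu)|\le-\delta\log\delta-(1-\delta)\log(1-\delta)+\delta\log|\alf|.
\end{equation}

\subsection{Shadowing, approachability and stability}
A shift space $X$ has the \emph{$\dbar$-shadowing property} if for each $\eps>0$
there is $N$ with the following property: whenever $y=w^{(1)}w^{(2)}\ldots$ with
$w^{(j)}\in\lang(X)$ and $|w^{(j)}|\ge N$ for all $j$, some $x\in X$ satisfies
$\dbar(x,y)<\eps$.

Let $X_m^M\supseteq X$ consist of the sequences all of whose subwords of length
$m+1$ lie in $\lang(X)$. We call $X$ \emph{$\dbar$-approachable} if
$\Hdbar(X^M_m,X)\to0$. This follows at once from $\dbar$-shadowing, since each
point of $X_m^M$ is a concatenation of words from $\lang_{m+1}(X)$. Finally, $X$ is
\emph{$\dbarm$-stable} \cite{Austin} if for each $\eps>0$ the set
$\{\nu\in\Ms(\FS):\dbarm(\nu,\Ms(X))<\eps\}$ is a weak$^*$ neighbourhood of
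$\Ms(X)$.

\section{$\dbar$-shadowing and entropy density}\label{sec:density}

The next lemma is standard, and the proposition after it is known from \cite{KKK}
for surjective shift spaces. We include short proofs so that no part of
Theorem~\ref{thm:main} is left to a citation.

\begin{lem}\label{lem:joining}
Let $X$ be a shift space, let $x\in X$, and let $y\in\FS$ be generic for $\nu$.
Then $\dbarm(\mu,\nu)\le\dbar(x,y)$ for some $\mu\in\Ms(X)$. If $\nu$ is ergodic,
then $\mu$ can be chosen ergodic.
\end{lem}
\begin{proof}
Let $\xi$ be a limit point of the empirical measures of $(x,y)$ under
$\sigma\times\sigma$. It is an invariant measure on $X\times\FS$ with second
marginal $\nu$, and $\xi(D)\le\dbar(x,y)$ because $D$ is clopen. If $\nu$ is
ergodic, then almost every ergodic component of $\xi$ has second marginal $\nu$,
and we replace $\xi$ by such a component giving $D$ measure at most $\xi(D)$.
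Take $\mu$ to be the first marginal of $\xi$.
\end{proof}

\begin{prop}\label{prop:density}
If $X$ has the $\dbar$-shadowing property, then its ergodic measures are entropy
dense. If moreover $\Ms(X)$ is not a singleton, then there are uncountably many
of them.
\end{prop}
\begin{proof}
Fix $\mu\in\Ms(X)$. We use the classical approximation by independent blocks.
Let $\beta_k$ be the law of an infinite concatenation of independent words of
length $k$, each equal to $w$ with probability $\mu[w]$. Put
$\nu_k=\frac1k\sum_{j<k}\sigma^j_*\beta_k$. Since $\beta_k$ is a Bernoulli measure
for $\sigma^k$, the measure $\nu_k$ is ergodic for $\sigma$ and
\[
h(\nu_k)=-\frac1k\sum_{|w|=k}\mu[w]\log\mu[w]\longrightarrow h(\mu).
\]
Also $\nu_k\to\mu$, because $\sigma^j_*\beta_k[w]=\mu[w]$ for $0\le j\le k-|w|$.

As $\beta_k\le k\nu_k$, a $\beta_k$-typical point is generic for $\nu_k$. It is
also a concatenation of words from $\lang_k(X)$. Hence $\dbar$-shadowing and
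Lemma~\ref{lem:joining} give ergodic measures $\mu_k\in\Ms(X)$ with
$\dbarm(\mu_k,\nu_k)\to0$. By \eqref{eq:cont}, $\mu_k\to\mu$ and
$h(\mu_k)\to h(\mu)$.

The extreme points of a metrisable compact convex set form a $G_\delta$ set
\cite[Prop.~1.3]{Phelps}, so the ergodic measures are residual in $\Ms(X)$. If this
convex set is not a singleton, it has no isolated points, and its residual subsets
are uncountable by Baire's theorem.
\end{proof}

\section{$\dbarm$-stability and comparing $\Hdbar$ with $\Hdbarm$}
\label{sec:comparing}

Both results of this section follow from one estimate, proved by the usual device
of averaging over the ways to cut a sequence into words of equal length.

\begin{lem}\label{lem:distance}
Let $Y$ have the $\dbar$-shadowing property and let $N$ correspond to $\eps>0$.
For $z\in\FS$ let $\varphi(z)=\frac1N\min_{w}|\{0\le j<N:z_j\ne w_j\}|$, where
$w=w_0\ldots w_{N-1}$ ranges over $\lang_N(Y)$. Then for every $z\in\FS$,
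\[
\dbar(z,Y)\le\eps+\limsup_{m\to\infty}\frac1m\sum_{j<m}\varphi(\sigma^jz).
\]
\end{lem}
\begin{proof}
Denote the upper limit by $L$. Fix $K\ge3$ and let $I_q=[qKN,(q+1)KN)$ for
$q\ge0$. By averaging, one of the first $N$ elements of $I_q$, say $a_q$, satisfies
\[
N\sum_{i<K}\varphi(\sigma^{a_q+iN}z)\le\sum_{j\in I_q}\varphi(\sigma^jz).
\]
For each $q$ and $0\le i<K-2$, replace the word of length $N$ starting at $a_q+iN$
in $z$ by a nearest word of $\lang_N(Y)$. The number of changes in $I_q$ is at most
the right-hand side above, and only $2N$ positions of $I_q$ are not covered by
these words. The gaps $[a_q+(K-2)N,a_{q+1})$ are longer than $N$. Overwrite each of
them, and also $[0,a_0+N)$, by any word of $\lang(Y)$ of the right length. The
resulting sequence $z'$ is a concatenation of words of $\lang(Y)$ of length at
least $N$, so $\dbar(z',Y)<\eps$. Since $\dbar(z,z')\le L+2/K$, it remains to let
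$K\to\infty$.
\end{proof}

\begin{prop}[{\cite[Prop.~3]{CKKK}}]\label{prop:stable}
A shift space $Y$ with the $\dbar$-shadowing property is $\dbarm$-stable.
\end{prop}
\begin{proof}
The function $\varphi$ is continuous and vanishes on $Y$, so the condition
$\int\varphi\,d\nu<\eps$ defines an open neighbourhood of $\Ms(Y)$. Every
$\nu\in\Ms(\FS)$ has a generic point $z\in\FS$ \cite{Sigmund}. For $\nu$ in this
neighbourhood, Lemmas~\ref{lem:joining} and~\ref{lem:distance} give
$\dbarm(\nu,\Ms(Y))\le\dbar(z,Y)<2\eps$.
\end{proof}

\begin{thm}\label{thm:compare}
If $X$ and $Y$ have the $\dbar$-shadowing property, then
$\Hdbar(X,Y)\le\Hdbarm(\Ms(X),\Ms(Y))$.
\end{thm}
\begin{proof}
Fix $\eps>0$ and $z\in X$. By compactness, the upper limit in
Lemma~\ref{lem:distance} equals $\int\varphi\,d\mu$ for some $\mu\in\Ms(X)$. For
$x\in X$ and $y\in Y$ we have $\varphi(x)\le\frac1N|\{0\le j<N:x_j\ne y_j\}|$.
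Integrating against joinings, we get $\int\varphi\,d\mu\le\dbarm(\mu,\nu)$ for
every $\nu\in\Ms(Y)$. Thus $\dbar(z,Y)\le\eps+\Hdbarm(\Ms(X),\Ms(Y))$. Let
$\eps\to0$, and then exchange $X$ and $Y$.
\end{proof}

This contains \cite[Thm.~12]{CKKK}, where $\Hdbar(X,Y)<7\eps$ is derived from
$\Hdbarm(\Ms(X),\Ms(Y))<\eps^2$. The inequality opposite to that of
Theorem~\ref{thm:compare} holds for all shift spaces \cite{KKK}. So the two
distances are equal, as stated for surjective shift spaces in the abstract of
\cite{CKKK}.

\section{Proximal and minimal shift spaces with $\dbar$-shadowing}
\label{sec:examples}

\subsection{The construction}
From now on $\alf=\{0,1\}$. Let $\cB_1$ be a set of words of length $1$ or $2$ that
contains $0$ and $11$. Given $\cB_n$, choose a word $\tau(n)$ that is a
concatenation of one or more words from $\cB_n$, then choose an integer $t(n)\ge2$,
and set
\[
\cB_{n+1}=\{b_1\ldots b_{t(n)}\tau(n):b_1,\ldots,b_{t(n)}\in\cB_n\}.
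\]
We call the words in $\cB_n$ \emph{$n$-blocks}. The infinite concatenations of
$n$-blocks and their shifts form a shift space $X_n$. Each $(n+1)$-block is a
concatenation of $n$-blocks, so $X_{n+1}\subseteq X_n$, and $X=\bigcap_nX_n$ is a
shift space. The example of \cite{CKKK} is the case where $\cB_1=\{0,11\}$ and
$\tau(n)$ lists all $n$-blocks.

Let $s(n)$ and $\ell(n)$ be the least and the greatest length of an $n$-block. Put
$p(n)=t(1)\cdots t(n-1)$, with $p(1)=1$. By induction,
\begin{equation}\label{eq:lengths}
\text{the lengths of $n$-blocks are all the integers from $s(n)$ to
$\ell(n)=s(n)+p(n)$.}
\end{equation}
Dividing the identity $s(n+1)=t(n)s(n)+|\tau(n)|$ by $p(n+1)$, we find
\begin{equation}\label{eq:ratio}
\frac{s(n)}{p(n)}=1+\sum_{k<n}\frac{|\tau(k)|}{p(k+1)}.
\end{equation}
In particular $s(n)\ge p(n)\to\infty$. If $u\in\lang(X)$ and $|u|\le s(n)$, then
$u$ appears in a concatenation of two $n$-blocks, and this is a prefix of an
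$(n+1)$-block. Therefore
\begin{equation}\label{eq:words}
\text{each word of $\lang(X)$ appears in an $n$-block for all large $n$.}
\end{equation}

Our only assumption on the parameters is
\begin{equation}\label{eq:star}
\sum_{k=1}^\infty\frac{|\tau(k)|}{p(k+1)}<\infty.\tag{$*$}
\end{equation}
It holds, for instance, when $t(k)=2|\tau(k)|$ for all $k$, because the $k$th term
is then $1/(2p(k))\le2^{-k}$. We assume \eqref{eq:star} in
Lemma~\ref{lem:fillers} and Propositions~\ref{prop:mixing}--\ref{prop:entropy}.
Let $\eta(n)$ be the sum of the terms with $k\ge n$, so that $\eta(n)\to0$, and fix
an integer $R\ge2+\eta(1)$. By \eqref{eq:lengths} and \eqref{eq:ratio}, for every
$n$ we have
\begin{equation}\label{eq:R}
p(n)\le s(n),\qquad \ell(n)\le2s(n),\qquad \ell(n)\le Rp(n).
\end{equation}

Fix $n$. For $i\ge1$ we define the $i$th \emph{filler} $f_i$ of level $n$ as the
concatenation, in increasing order of $k$, of the words $\tau(k)$ with $k\ge n$
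for which $t(n)\cdots t(k)$ divides $i$. Each filler is either empty or a
concatenation of $n$-blocks.

\begin{lem}\label{lem:fillers}
For all $n$-blocks $b_1,b_2,\ldots$ the sequence $b_1f_1b_2f_2\ldots$ belongs to
$X$. Moreover, $|f_1\ldots f_m|\le m\,p(n)\eta(n)$ for every $m\geq1$.
\end{lem}
\begin{proof}
Start with $b_1b_2\ldots$ and insert $\tau(n)$ after every $t(n)$ blocks. The
result is a concatenation of $(n+1)$-blocks. Insert $\tau(n+1)$ after every
$t(n+1)$ of these, and continue in this way. All the insertions together produce
$b_1f_1b_2f_2\ldots$. Once we have reached a concatenation of $k$-blocks, each
later insertion puts a concatenation of $k$-blocks between two $k$-blocks. So the
final sequence lies in $X_k$ for every $k\ge n$, and hence in $X$. The word
$\tau(k)$ is used in at most $m/(t(n)\cdots t(k))=m\,p(n)/p(k+1)$ of the first $m$
fillers, which gives the estimate.
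\end{proof}

\subsection{Mixing, $\dbar$-shadowing and entropy}
Once $n$ is chosen, we write $s,\ell,p$ for $s(n),\ell(n),p(n)$.

\begin{prop}\label{prop:mixing}
The shift space $X$ is mixing.
\end{prop}
\begin{proof}
By \eqref{eq:words}, it suffices to join two $n$-blocks $u$ and $v$, where $n$ is
so large that $\eta(n)\le1/2$. By Lemma~\ref{lem:fillers}, $uwv\in\lang(X)$ for
every word $w=f_1b_2f_2\ldots b_{m+1}f_{m+1}$ with $b_i\in\cB_n$. The fillers in
$w$ have total length at most $(m+1)p/2$. By \eqref{eq:lengths}, its $m$ blocks can
have any total length from $ms$ to $ms+mp$. So $|w|$ can be any integer in
\[
\bigl[\,ms+(m+1)p/2,\ ms+mp\,\bigr].
\]
As $m$ grows, the left endpoints of these intervals advance by a constant step,
while their lengths tend to infinity. Hence they cover all large integers.
\end{proof}

\begin{prop}\label{prop:shadowing}
The shift space $X$ has the $\dbar$-shadowing property.
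\end{prop}
\begin{proof}
Given $\eps>0$, choose first $n$ and then $N$ so that
\begin{equation}\label{eq:choice}
(2R+1)\eta(n)+\frac{2R\ell+1}{N}<\eps.
\end{equation}
Let $y=w^{(1)}w^{(2)}\ldots$ with $w^{(j)}\in\lang(X)$ and $|w^{(j)}|\ge N$. Call
the positions where the words $w^{(j)}$ start \emph{seams}. Each $w^{(j)}$ appears
in a concatenation of $n$-blocks. Thus $y$ splits into nonempty \emph{pieces} of
length at most $\ell$, and a piece that is not an $n$-block starts or ends at a
seam. Call the positions where pieces start \emph{cuts}. Then $0$ is a cut, and
there is a cut among any $\ell$ consecutive positions.

We build $x=b_1f_1b_2f_2\ldots\in X$ by choosing the $n$-blocks $b_i$ in
\emph{rounds} of $R$ at a time. A round appends a word
$b_{i+1}f_{i+1}\ldots b_{i+R}f_{i+R}$, and we make sure that every round starts at
a cut. Suppose the current round starts at the cut $a$.
\begin{itemize}
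\item If its $R$ fillers are empty and the next $R$ pieces of $y$ from $a$ on are
$n$-blocks, we copy these pieces.
\item Otherwise we use \eqref{eq:lengths}: whatever the fillers are, the possible
lengths of the round form $Rp+1>\ell$ consecutive integers. We choose the blocks so
that the next round starts at a cut.
\end{itemize}
The sequences $x$ and $y$ can differ only in rounds where we did not copy. These
are of two kinds.

\emph{Rounds with a nonempty filler.} If the fillers of such a round have total
length $F$, then $F\ge s\ge\ell/2$, so the round has length at most
$R\ell+F\le(2R+1)F$. By Lemma~\ref{lem:fillers}, the rounds of this kind among the
first $q+1$ rounds have total length at most $(2R+1)(q+1)Rp\,\eta(n)$. The first
$q$ rounds have total length at least $qRs\ge qRp$. So the rounds of this kind
cover a set of upper density at most $(2R+1)\eta(n)$.

\emph{Rounds with empty fillers, where one of the next $R$ pieces is not an
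$n$-block.} If such a round starts at $a$, then $[a,a+R\ell]$ contains both the
round and a seam. So all its positions are within $R\ell$ of a seam. Seams are at
least $N$ apart, so the rounds of this kind cover a set of upper density at most
$(2R\ell+1)/N$.

By \eqref{eq:choice}, $\dbar(x,y)<\eps$.
\end{proof}

\begin{prop}\label{prop:entropy}
We have $h(X)\ge(\log2)/R$, and $\Ms(X)$ is not a singleton.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:fillers} with $n=1$ and $b_i\in\{0,11\}$. The length $F$ of
$f_1\ldots f_m$ satisfies $2m+F\le Rm$. The words $0$ and $11$ start with different
symbols, so the $2^m$ choices of $b_1,\ldots,b_m$ give points of $X$ with distinct
prefixes of length $Rm$. This proves the bound on $h(X)$.

Let $Z$ be the number of zeros in $f_1\ldots f_m$. The frequencies of $0$ in the
words $0f_1\ldots0f_m$ and $11f_1\ldots11f_m$ differ by
\[
\frac{m+Z}{m+F}-\frac{Z}{2m+F}\ge\frac{m}{m+F}\ge\frac1R.
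\]
These words are prefixes of two fixed points of the set $X$, chosen independently
of $m$. Passing to a subsequence of values of $m$, the corresponding empirical
measures converge to two invariant measures that differ on $[0]$.
\end{proof}

\begin{rem}\label{rem:sharp}
If \eqref{eq:star} fails, then $h(X)=0$. Indeed, $|\cB_n|\le|\cB_1|^{p(n)}$, and a
word of $\lang_m(X_n)$ is determined by an offset smaller than $\ell(n)$ and by
$\lceil m/s(n)\rceil+1$ consecutive $n$-blocks. So
$h(X)\le\frac{p(n)}{s(n)}\log|\cB_1|$, which tends to $0$ by \eqref{eq:ratio}.
\end{rem}

\subsection{A proximal shift space}
Take $\cB_1=\{0,1,00,01,10,11\}$ and $\tau(n)=0^{s(n)}$. This choice is allowed,
since by induction $0^{s(n)}$ is an $n$-block.

\begin{thm}\label{thm:proximal}
With these choices and $t(n)=2s(n)$, the shift space $X$ is hereditary, proximal
and mixing, and has positive entropy and the $\dbar$-shadowing property. Its
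ergodic measures are entropy dense.
\end{thm}
\begin{proof}
By induction, each $\cB_n$ is closed under changing $1$'s into $0$'s, so $X$ is
hereditary. Every $(n+1)$-block ends with $0^{s(n)}$, so this word appears with
bounded gaps in every point of $X$, for every $n$. Given $x,x'\in X$, a
sufficiently long run of zeros in $x$ therefore covers an occurrence of $0^{s(n)}$
in $x'$. Hence $X$ is proximal. Since \eqref{eq:star} holds, the other claims
follow from Propositions~\ref{prop:mixing}--\ref{prop:entropy}
and~\ref{prop:density}.
\end{proof}

\subsection{A minimal shift space}
We can now prove \cite[Thm.~28]{CKKK}, and at the same time determine all sequences
$t(n)$ for which its conclusion holds.

\begin{thm}\label{thm:main}
Let $\cB_1=\{0,11\}$ and let $\tau(n)$ be the concatenation of all $n$-blocks, in
any order. Then $X$ is minimal. If \eqref{eq:star} holds, for example if
$t(n)=2|\tau(n)|$ for all $n$, then $X$ is mixing and has positive entropy and the
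$\dbar$-shadowing property, and its ergodic measures form an uncountable,
entropy-dense set. If \eqref{eq:star} fails, then $X$ has zero entropy.
\end{thm}
\begin{proof}
By \eqref{eq:words}, a word of $\lang(X)$ appears in some $n$-block. It then
appears in $\tau(n)$, hence in every $(n+1)$-block, and hence in every point of
$X$. So $X$ is minimal. Under \eqref{eq:star},
Propositions~\ref{prop:mixing}--\ref{prop:entropy} give mixing, $\dbar$-shadowing,
positive entropy and two distinct invariant measures.
Proposition~\ref{prop:density} then gives the claim about ergodic measures. The
last assertion is Remark~\ref{rem:sharp}.
\end{proof}

\begin{rem}
Having the $\dbar$-shadowing property, the proximal example and the minimal
examples satisfying \eqref{eq:star} are $\dbar$-approachable
(Section~\ref{sec:definitions}) and $\dbarm$-stable
(Proposition~\ref{prop:stable}). The sequences used in \cite{CKKK} satisfy
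\eqref{eq:star}. Indeed, they are required to make $|\tau(n)|/(t(n)s(n))$ summable,
and passing from $n$ to $n+1$ multiplies the ratio \eqref{eq:ratio} by
$1+|\tau(n)|/(t(n)s(n))$, so that ratio stays bounded.
\end{rem}

\end{document}
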